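# Arithmetic with two variables in random graphs, and the non-axiomatizability of almost sure frame validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existential monadic sentences of first-order quantifier depth two can simulate arbitrary Diophantine equations in the random graph $G(n,p)$. We deduce that, for every constant $p\in(0,1)$, it is undecidable whether such a sentence has a limiting probability. For $p=1/2$ the problem is $\Pi^0_3$-complete, and so exactly as hard as for full second-order logic. The same construction shows that the modal logic of almost all finite Kripke frames is $\Pi^0_3$-complete. In particular it has no recursive axiomatization, which answers a problem of Goranko negatively.

## 1. Introduction

### Previous results

First-order sentences obey a zero-one law on $G(n,p)$, and their limiting probabilities are computable [3, 4]. Kaufmann and Shelah [8] showed that monadic second-order logic can code arithmetic in random structures. Le Bars [9] found an existential monadic (EMSO) sentence with no limiting probability on undirected graphs. He conjectured that the zero-one law holds for EMSO sentences with two first-order variables.

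Let $\mathcal E^2$ be the class of sentences $\exists X_1\dots\exists X_h\,\psi$, where $\psi$ is first-order of quantifier depth at most two. Such sentences need only two first-order variables.

- Zhukovskii [14] proved that, for $h=1$, the zero-one law holds exactly when $p\notin\{\frac{3-\sqrt5}2,\frac{\sqrt5-1}2\}$.
- Popova and Zhukovskii [12] refuted Le Bars's conjecture with a non-convergent $\mathcal E^2$ sentence for $p=1/2$.
- Akhmejanova and Zhukovskii [1] found one two-variable sentence that is non-convergent for every $p$.

These counterexamples all oscillate because an optimal set size has to be rounded to an integer. They leave open whether the two-variable fragment can be classified, as its simplest part was in [14].

The same question arises in modal logic, where the failure of a formula in a frame is a two-variable EMSO property. Let $\mathrm{ML}^{\rm as}$ be the set of modal formulas that are valid in a uniformly random $n$-element frame with probability tending to 1. Its study goes back to Halpern and Kapron [7]. Le Bars [10] disproved the zero-one law for frame validity. Goranko and Kapron [6] axiomatized the logic of the countable random frame, placed it in EXPTIME, and showed that it is strictly contained in $\mathrm{ML}^{\rm as}$. Goranko [5] studied the additional validities and posed the problem of finding a complete axiomatization of $\mathrm{ML}^{\rm as}$. The problem is recorded as open in [13].

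### New results

**Theorem 1.** From a polynomial $f$ with integer coefficients one can compute a sentence $\varphi_f\in\mathcal E^2$ such that, for every constant $p\in(0,1)$:

- if $f$ has no zero in the nonnegative integers, then $\mathsf P(G(n,p)\models\varphi_f)\to0$;
- otherwise this probability has lower limit 0 and upper limit 1.

**Theorem 2.** Put $P_n(\varphi)=\mathsf P(G(n,1/2)\models\varphi)$. Each of the following properties of $\varphi\in\mathcal E^2$ is $\Pi^0_3$-complete, even for sentences without equality:

1. $P_n(\varphi)$ converges;
2. $P_n(\varphi)$ converges to 0 or to 1;
3. $P_n(\varphi)\to0$.

**Theorem 3.** $\mathrm{ML}^{\rm as}$ is $\Pi^0_3$-complete. In particular, it is undecidable and has no recursively enumerable axiomatization.

Convergence is a $\Pi^0_3$ statement for every decidable graph property. So, given any such property, one can compute an $\mathcal E^2$ sentence that has a limiting probability if and only if the property does. Depth two is optimal, since depth one gives a zero-one law [12].

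### Method

We represent numbers by sizes of sets. The logarithm of the expected number of copies of a certain configuration is, to high accuracy, a quadratic form in these sizes. Asserting that the configuration exists therefore asserts a quadratic inequality.

Freely chosen sets could defeat such a test, because there are so many choices. We prevent this by placing all the sets inside a *base*, a configuration with very few copies.

Our configurations are variants of the three mutually non-adjacent dominating sets of [1], and the orders $n_k$ below come from [1, 14]. Hilbert's tenth problem was used for a different zero-one decision problem, with unrestricted first-order sentences, in [2].

Apart from standard probabilistic estimates and basic recursion theory, we use one external result, needed for Theorems 2 and 3.

**Single-fold theorem** (Matiyasevich; see [11]). For every recursively enumerable relation $\mathcal R(\bar a)$ there is an equation in $\bar a,\bar y$, built from natural numbers by addition, multiplication and exponentiation, that has exactly one solution $\bar y$ in $\mathbb N=\{0,1,\dots\}$ when $\mathcal R(\bar a)$ holds, and none otherwise.

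## 2. The simulation theorem

Fix $p\in(0,1)$, and put $q=1-p$ and $\lambda=\ln(1/q)$. We treat two models on $V=[n]$ together:

- the random graph $G(n,p)$;
- the random frame $F(n,p)$, in which each of the $n^2$ arcs, including loops, is present independently with probability $p$.

Write $u\to v$ for adjacency in either model. "W.h.p." means with probability $1-o(1)$.

Put $\Diamond A=\{v: v\to a\text{ for some }a\in A\}$, and write $A\perp B$ for $A\cap\Diamond B=\varnothing$. A set $A$ is *independent* if $A\perp A$. A fixed $m$-set is independent with probability $q^{d(m)}$, where $d(m)=\binom m2$ for graphs and $d(m)=m^2$ for frames.

### Set systems

A *term* is built from set variables by Boolean operations and $\Diamond$. A *set system* is a Boolean combination of conditions $t=\varnothing$, where $t$ is a term. It is *solvable* if some assignment of subsets of $V$ satisfies it.

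Solvability is expressed by an equality-free $\mathcal E^2$ sentence. Working from the inside out, replace each subterm $\Diamond t$ by a new set variable $Y$, and require $\forall x\,(Y(x)\leftrightarrow\exists y\,(x\sim y\wedge t(y)))$.

Terms can also be read as modal formulas. Replace each condition $t=\varnothing$ by $\Box\Box\neg t$, and call the result $\sigma$. W.h.p. every ordered pair of vertices of $F(n,p)$ is joined by a walk of length two. In such a frame,

$$\neg\sigma\text{ is valid}\iff\text{the set system is not solvable}.\tag{1}$$

### Programs

A *program* $E$ is a finite set of equations in unknowns $x_0,x_1,\dots$ over $\mathbb N$, of the forms
$$x_a=1,\qquad x_a+x_b=x_c,\qquad x_ax_b=x_c,\qquad 2^{x_a}=x_c\qquad(a\ne b).$$
The unknowns always include $x_0$ and $x_1$. A solution is *bounded* if every unknown is at most $x_0$.

Any finite conjunction of equations and inequalities built from natural numbers, $+$, $\times$ and $2^x$ can be turned into a program. One names subterms and differences, and makes copies by multiplying by 1. The new unknowns are uniquely determined by the old ones.

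### Parameters

Let $\kappa$ be the real root of $nq^\kappa=\kappa$, let $k=k(n)$ be a nearest integer, and put $\nu=nq^k$. Then $\nu=\Theta(k)$ and $k\sim\lambda^{-1}\ln n$. In particular $q^k=n^{-1+o(1)}$ and $e^{o(k)}=n^{o(1)}$.

Call $n$ *critical* if $|\nu-k|\le k^{0.6}$. For large $k$, the order $n_k=\lceil kq^{-k}\rceil$ has $k(n_k)=k$ and $\nu=k+O(q^k)$, so it is critical. Infinitely many $n$ are not critical, because $\nu=\kappa q^{k-\kappa}$ and $\kappa\to\infty$ in steps tending to zero. Put
$$\mu(k,m)=(2\pi k)^{-3/2}\,\frac{(3k)^m}{m!}\,q^{d(m)}.$$

We work in either of two settings.

- **(I)** The model is $G(n,p)$, with any $p$. Programs have no exponential equations. The set system may contain one extra condition $|I|\le1$, which has depth two using equality.
- **(II)** The model is $G(n,1/2)$ or $F(n,1/2)$. All programs are allowed, and there is no extra condition.

**Theorem 4 (simulation).** In either setting, one can compute from a program $E$ a set system $\mathcal S(E)$, not depending on $p$, with the following properties.

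**(a)** There is a constant $K$ such that
$$\mathsf P(\mathcal S(E)\text{ is solvable})\le o(1)+(1+o(1))\sum_{m\in M(n)}\mu(k,m).$$
Here $M(n)=\varnothing$ if $n$ is not critical. Otherwise $M(n)$ consists of those $m\le K\ln k$ for which $E$ has a solution with $x_1=m$ and $|x_0-k^{1/12}|\le1$.

**(b)** Take a sequence of bounded solutions with $x_0\to\infty$ and $2\le x_1=O(\ln x_0)$. Put $k=x_0^{12}$, $n=n_k$ and $\mu=\mu(k,x_1)$. Along this sequence,
$$\mathsf P(\mathcal S(E)\text{ is solvable})\ge(1-o(1))\frac{\mu}{\mu+6}.$$

Sections 3 and 4 prove Theorem 4, and Section 5 deduces Theorems 1–3. Implicit constants may depend on $p$ and $E$.

## 3. Testing quadratic inequalities

Subscripts $i$ in this section are taken modulo 3. Let $U\subseteq V$, and let $P_1,P_2,P_3,Q_1,Q_2,Q_3$ be subsets of $V\setminus U$, possibly overlapping.

A *triple in $U$ with parameters $(P;Q)$* consists of disjoint nonempty sets $Z_1,Z_2,Z_3\subseteq U$ such that
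$$Z_i\perp Z_{i+1}\cup Q_i\qquad(i=1,2,3).\tag{2}$$
We write $Z$ both for the triple and for its union. A vertex $v\in U\setminus Z$ is *missed* by $Z$ if $v\notin\Diamond(Z_i\cup P_i)$ for some $i$.

A *base* is a triple $X=(X_1,X_2,X_3)$ in $V$, with empty parameters, whose set $T$ of missed vertices is independent.

Given a base and sets $P_i,Q_i\subseteq X_1\cup T$, the *test* $\Gamma(P;Q)$ asserts that some triple in $U=V\setminus(X\cup T)$ with these parameters misses no vertex. Bases and tests are expressible by set systems, with three new set variables for each test.

Define
$$\Phi(P;Q)=k\sum_i(|P_i|-|Q_i|)+\sum_i|P_i||Q_i|-\sum_i|P_i||P_{i+1}|.$$
We will show that the test is approximately equivalent to $\Phi\ge0$. For $z=(z_1,z_2,z_3)$ put
$$\Psi(z)=\sum_i z_i\,(k-z_{i+1}-|Q_i|).$$
Expanding shows that $\Psi(z)=\Phi$ when $z_i=k-|P_i|$.

Write $\mathrm{Po}(a;x)=e^{-a}a^x/x!$. Since $n=\nu q^{-k}$, the expected number of choices of disjoint sets of sizes $z_i$ satisfying (2) is at most
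$$\prod_i\frac{n^{z_i}}{z_i!}\,q^{z_i(z_{i+1}+|Q_i|)}
=e^{\lambda\Psi(z)+3\nu}\prod_i\mathrm{Po}(\nu;z_i)\le e^{\lambda\Psi(z)+3\nu}.\tag{3}$$

We use the following standard estimates:

- $\mathrm{Po}(a;x)\le\exp\big(-\frac{(a-x)^2}{2\max(a,x)}\big)$;
- $\mathrm{Po}(a;k)\le\mathrm{Po}(k;k)\sim(2\pi k)^{-1/2}$;
- $\mathrm{Po}(k;k-s)=\exp(-O(s^2/k+\ln k))$ for $0\le s\le k/2$.

### 3.1. There are few bases

**Lemma 5.** There is a constant $C$ such that w.h.p. the following hold.

1. Every independent set has size less than $3k$.
2. Whenever $|V\setminus U|\le7k$, every triple in $U$ that misses at most $3k$ vertices satisfies $|Z_i|+|P_i|\ge k-C\ln k$ for all $i$.
3. Let $1\le s\le k^{0.8}$ be an integer. If disjoint sets with $Z_i\perp Z_{i+1}$ all have size at least $k-s$, then they all have size at most $k+Cs$.

*Proof.* Part 1 follows from $n^{3k}q^{\binom{3k}2}\to0$. Since $n^{6k}q^{9k^2}\to0$, w.h.p. there are also no disjoint sets $A\perp B$ that both have size at least $3k$.

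For a set $D$ with $|D|\le k-C\ln k$ and a vertex $w\notin D$, consider
$$\{v\notin D\cup\Diamond D\cup\{w\}:v\to w\},\qquad \{v\notin D\cup\Diamond D\cup\{w\}:w\to v\}.$$
For large $C$, each size is binomial with mean at least $k^3$. There are $e^{O(k^2)}$ pairs $(D,w)$. By Chernoff's bound, w.h.p. all these sets have size at least $k^3/2$.

Suppose that part 2 fails for $D=Z_i\cup P_i$. One of the other two classes, say $Z_j$, has size less than $3k$. Choose $w\in Z_j$. By (2), one of the two displayed sets avoids the third class. Each of its elements then lies in $Z_j$, lies outside $U$, or is missed. So it has at most $13k$ elements, a contradiction.

For part 3, take $C$ to be an integer and pass to subsets of sizes $k+Cs$, $k-s$, $k-s$. With empty $Q_i$ we have $\Psi=-(C-2)sk+(2C-1)s^2$. For large $C$, the bound (3) summed over $s$ is $o(1)$. ∎

**Lemma 6.** There is a constant $K$ such that w.h.p. either there is no base, or $n$ is critical and every base satisfies
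$$|X_1|=|X_2|=|X_3|=k,\qquad |T|\le K\ln k.$$
Call such bases *regular*. For critical $n$, the expected number of regular bases with $|T|=m$ is at most $(1+o(1))\mu(k,m)$, uniformly in $m$. The expected total number is at most $e^{O(\ln^2k)}$.

*Proof.* By Lemma 5 we need only consider $z_i=|X_i|=k+O(\ln k)$ and $m=|T|<3k$. A vertex is missed with probability
$$\beta=1-\prod_i(1-q^{z_i})=\sum_iq^{z_i}+O(n^{-2+o(1)}),$$
and $n\beta\le k^{O(1)}$. The expected number of bases with these sizes is therefore at most
$$(1+o(1))\prod_i\mathrm{Po}(nq^{z_{i+1}};z_i)\cdot\frac{(n\beta)^m q^{d(m)}}{m!}.$$
The last factor is at most $\exp(O(m\ln k)-\lambda\binom m2)$. This is always at most $e^{O(\ln^2k)}$, and is at most $e^{-\ln^2k}$ when $m>K\ln k$ and $K$ is large.

If $z_i\ne k$, then $|z_i-\kappa|\ge1/2$, so $nq^{z_i}=\kappa q^{z_i-\kappa}$ differs from $k$ by $\Omega(k)$. If $z_i=k$ and $n$ is not critical, it differs from $k$ by more than $k^{0.6}$. In both cases one Poisson factor is at most $e^{-\Omega(k^{0.2})}$. Summing over the $k^{O(1)}$ choices of sizes proves the first assertion.

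In the remaining case, $(n\beta)^m\le(3\nu)^m=(1+o(1))(3k)^m$, and each Poisson factor is at most $\mathrm{Po}(k;k)$. ∎

### 3.2. The second moment

One calculation serves for both bases and tests.

**Lemma 7.** Let $n=n_k$ and $0\le m=O(\ln k)$. Fix $U$ with $|V\setminus U|=O(k)$, and fix parameters of size at most $s\le k^{0.95}$. Let $N$ count the triples in $U$ with $|Z_i|=k-|P_i|$ whose missed vertices form an independent $m$-set. Then
$$\mathsf EN=(1+o(1))\,e^{\lambda\Phi}\prod_i\mathrm{Po}(k;k-|P_i|)\cdot\frac{(3k)^mq^{d(m)}}{m!},$$
$$\mathsf EN^2\le(1+o(1))\big((\mathsf EN)^2+6\,\mathsf EN\big).$$

*Proof.* Let $M$ be the number of *candidates*, meaning ordered choices of three disjoint subsets of $U$ of the prescribed sizes. For a candidate $Z$, let $A_Z$ be the event (2). Let $D_Z$ be the event that the missed vertices form an independent $m$-set. These two events are independent; call their probabilities $\alpha$ and $\tau$.

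A vertex is missed with probability $\beta=3q^k+O(q^{2k-s})$. Hence
$$\tau=(1+o(1))\,e^{-3k}\frac{(3k)^mq^{d(m)}}{m!}=e^{-3k}n^{o(1)}.$$
Since $M\sim\prod_i n^{|Z_i|}/|Z_i|!$, the formula for $\mathsf EN=M\alpha\tau$ follows from the identity in (3).

Now take two candidates $Z,Z'$. Put $t=|Z\cap Z'|$ and $U_0=U\setminus(Z\cup Z')$. At most $t^2/3+ts$ arcs are forbidden by both $A_Z$ and $A_{Z'}$. Given $Z$, the proportion of candidates with overlap $t$ is at most $(|Z|^2/|U|)^t\le(10k^2q^k)^t$. Thus
$$\sum_{|Z\cap Z'|=t}\mathsf P(A_Z\cap A_{Z'})\le M^2\alpha^2\theta_t^{\,t},\qquad \theta_t=10k^2q^{k-t/3-s}.\tag{4}$$

*Case 1: $t\le k/10$.* We claim that
$$\mathsf P(D_Z\cap D_{Z'}\mid A_Z\cap A_{Z'})\le(1+o(1))\tau^2.\tag{5}$$
The vertices of $U_0$ are missed independently of each other and of the conditioning. Each is missed by both candidates with some probability $\gamma\le9q^{2k-t-s}\le n^{-1.8}$, and by neither with probability $1-2\beta+\gamma$.

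The event $D_Z\cap D_{Z'}$ requires that at most $2m$ vertices of $U_0$ are missed by either candidate. This requirement has probability at most $e^{-6k}k^{O(m)}=\tau^2n^{o(1)}$. The same bound holds if one vertex of $U_0$ is ignored.

If $v\in Z'\setminus Z$ is missed by $Z$, then $v$ has no arc to $Z_i\setminus Z'$ for some $i$. This has probability at most $3q^{k-s-t}\le n^{-0.8}$, and the arcs involved are independent of the conditioning and of the arcs from $U_0$. The same holds with $Z$ and $Z'$ exchanged.

So the outcomes in which a vertex of $Z\triangle Z'$ is missed, or a vertex of $U_0$ is missed twice, contribute at most
$$(6kn^{-0.8}+n\gamma)\,\tau^2n^{o(1)}=o(\tau^2).$$
In all other outcomes, the two missed sets are disjoint independent $m$-subsets of $U_0$. These contribute at most
$$\Big(\frac{(n\beta)^mq^{d(m)}}{m!}\Big)^2(1-2\beta+\gamma)^{|U_0|-2m}=(1+o(1))\tau^2.$$
This proves (5). Here $\theta_t\le n^{-0.9}$, so by (4) Case 1 contributes at most $(1+o(1))(\mathsf EN)^2$ to $\mathsf EN^2$.

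*Case 2: $k/10<t\le3k-k^{0.97}$.* Here $\theta_t^{\,t}\le e^{-\Omega(k^{1.97})}$, while $\tau^{-2}=e^{O(k)}$. By (4), this case contributes $o((\mathsf EN)^2)$.

*Case 3: $t>3k-k^{0.97}$.* Let $j=|Z'\setminus Z|=|Z\setminus Z'|<k^{0.97}$. For each $b$, choose $a(b)$ maximizing $|Z_b\cap Z'_{a(b)}|$. This maximum is at least $0.3k$. Call a vertex of $Z_b\cap Z'$ *moved* if it is outside $Z'_{a(b)}$, and let $g$ be the number of moved vertices.

We count arcs forbidden by $A_{Z'}$ but not by $A_Z$. Each vertex of $Z'\setminus Z$ gives at least $1.9k$ of them, joining it to $Z\cap Z'$. Each moved vertex of $Z_b$ gives at least $0.3k$, joining it to $Z_b\cap Z'_{a(b)}$. All these arcs are distinct.

Given $Z,j,g$, there are at most $27(9kn)^j(9k)^g$ choices of $Z'$. Summing over the candidates in this case with $(j,g)\ne(0,0)$ gives
$$\sum_{Z'}\mathsf P(A_{Z'}\mid A_Z)\le27\sum_{(j,g)\ne(0,0)}(9knq^{1.9k})^j(9kq^{0.3k})^g\le n^{-0.3+o(1)}.$$
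The event $D_Z$ implies that $Z$ misses at most $m$ vertices of $U_0$. The latter event has probability at most $\tau n^{o(1)}$ and is independent of $A_Z\cap A_{Z'}$. These pairs therefore contribute $o(\mathsf EN)$.

Finally, if $j=g=0$, then $Z'$ is a permutation of the classes of $Z$. Such pairs contribute at most $6\,\mathsf EN$. ∎

### 3.3. Conditioning on a base

Fix disjoint sets $X_1,X_2,X_3$ of size $k$ and $T$ of size $O(\ln k)$. Let $\mathcal B$ be the event that $X$ is a base with missed set $T$, and put $U=V\setminus(X\cup T)$. For $D\subseteq X_1$ define
$$L(D)=X_1\setminus(D\cup\Diamond D).$$

**Lemma 8.** Conditional on $\mathcal B$, the following hold for large $n$.

1. The arcs inside $X_1$ have their original law and are independent of all other arcs.
2. For fixed disjoint $Z_i\subseteq U$ of size at most $k$, and fixed $Q_i\subseteq X\cup T$, the probability of (2) is at most twice its original value.
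3. For fixed $Y\subseteq X_1\cup T$ with $|Y|\le6k^{0.95}$, the law of the arcs from $U$ to $U\cup Y$ is within total variation distance $n^{-0.4}$ of its original law.
4. With probability at least $1-e^{-\Omega(k^{0.1})}$, every $D\subseteq X_1$ with $\max(|L(D)|,kq^{|D|})\ge\sqrt k$ satisfies
$$|L(D)|=kq^{|D|}\big(1+O(k^{-1/5})\big).\tag{6}$$

*Proof.* The event $\mathcal B$ is an intersection of independent events. One concerns arcs within $X\cup T$ that are not inside $X_1$. The others are the events $v\in\bigcap_i\Diamond X_i$ for $v\in U$, each of probability at least $1-3q^k$. Parts 1 and 2 follow.

For $v\in U$, the conditioning multiplies the probability of each pattern of arcs from $v$ to $Y$ by $1+O(q^{k-|Y|})=1+O(n^{-1+o(1)})$. These patterns remain independent, and the arcs inside $U$ are unaffected. So the $\chi^2$-divergence of the two laws is at most $(1+n^{-2+o(1)})^n-1=n^{-1+o(1)}$. Total variation is at most the square root of this, which proves part 3.

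For part 4, let $d_0$ be least with $kq^{d_0}\le\sqrt k/2$. For $|D|\le d_0$, the size $|L(D)|$ is binomial with mean $(k-|D|)q^{|D|}=\Omega(\sqrt k)$. Chernoff's bound and a union bound over $e^{O(\ln^2k)}$ sets give (6) for all these $D$, with the stated probability. A larger $D$ contains a $d_0$-set $D_0$, and then $|L(D)|\le|L(D_0)|<\sqrt k$. ∎

### 3.4. What the tests say

**Lemma 9 (soundness).** For critical $n$, w.h.p. every regular base has the property in Lemma 8(4), and every test that holds over it satisfies:

1. $\Phi\ge-O(k\ln k)$;
2. $\Phi\ge-k^{3/4}$, provided all six parameters have size at most $k^{0.7}$.

*Proof.* We use the conclusions of Lemma 5. By Lemma 6, it is enough to show that, conditional on each $\mathcal B$, the remaining bad events have probability at most $e^{-\Omega(k^{0.1})}$. Lemma 8(4) does this for (6).

*Part 1.* There are $e^{O(k)}$ choices of $Q$ and of sizes $0\le z_i\le k$. By (3) and Lemma 8(2), with conditional probability at least $1-e^{-k}$, all disjoint subsets of $U$ of such sizes that satisfy (2) have $\Psi(z)\ge-O(k)$.

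By Lemma 5(2), the classes of a triple witnessing a test can be shrunk to sizes
$$z_i=\max\{0,\,k-|P_i|-\lceil C\ln k\rceil\}=k-|P_i|+O(\ln k).$$
For these sizes $\Psi(z)=\Phi+O(k\ln k)$, which proves part 1.

*Part 2.* Fix parameters of size at most $k^{0.7}$ with $\Phi<-k^{3/4}$. By Lemma 5(2) and (3), we need only consider witnesses of sizes $z_i=k-|P_i|+\delta_i$, where $-C\ln k\le\delta_i\le O(k^{0.7})$.

First use the unconditioned law. A vertex is missed with probability $\sum_iq^{k+\delta_i}+O(n^{-2+o(1)})$. By (3), the expected number of witnesses of these sizes is at most
$$(1+o(1))\exp\Big(\lambda\Psi(z)+\nu\sum_i(1-q^{\delta_i})\Big).$$
We have $\Psi(z)=\Phi-k\sum_i\delta_i+O(k^{0.7}\sum_i|\delta_i|)$ and $\nu=k+O(k^{0.6})$. So the exponent equals
$$\lambda\Phi-\nu\sum_i\big(e^{-\lambda\delta_i}-1+\lambda\delta_i\big)+O\Big(k^{0.7}\sum_i|\delta_i|\Big).$$
By convexity, there is $c>0$ with $e^{-\lambda\delta}-1+\lambda\delta\ge c|\delta|$ for all integers $\delta$. Hence the exponent is at most $\lambda\Phi$ for large $k$.

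By Lemma 8(3), the conditional probability that such a witness exists is at most $2k^3e^{-\lambda k^{3/4}}+n^{-0.4}$. A union bound over the $e^{O(k^{0.7}\ln k)}$ choices of parameters finishes the proof. ∎

**Lemma 10 (completeness).** Let $n=n_k$. Condition on $\mathcal B$ and on the arcs inside $X_1$. Fix parameters in $X_1\cup T$ of size at most $s\le k^{0.95}$. If $\Phi/(s^2/k+\ln k)\to+\infty$, then the test holds w.h.p.

*Proof.* By Lemma 8(1) and (3), we may use the unconditioned law. Lemma 7 with $m=0$ gives $\mathsf EN\ge\exp(\lambda\Phi-O(s^2/k+\ln k))\to\infty$. Hence $\mathsf P(N>0)\ge(\mathsf EN)^2/\mathsf EN^2\to1$. ∎

## 4. Proof of the simulation theorem

The system $\mathcal S(E)$ begins by asserting that $X$ is a base with missed set $T$. Put $m=|T|$ and $r=k^{1/12}$.

Apart from the witnesses of tests, **all further set variables are required to be pairwise disjoint subsets of $X_1$**. Each use of an abbreviation below has its own auxiliary variables.

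In Sections 4.1–4.4 we define the system and derive what any solution must satisfy. There we assume the conclusions of Lemmas 6 and 9, so $|X_1|=k$ and $m=O(\ln k)$. In Section 4.5 we construct solutions.

### 4.1. Comparison and multiplication

Let $a,b,c,d$ be the sizes of $A,B,C,D$. Substitution in $\Phi$ gives the following table. In the second row, $A$ and $B$ are disjoint.

| Name | Test | $\Phi$ |
|---|---|---|
| $A\preceq B$ | $\Gamma(B,\varnothing,T;\ \varnothing,A,\varnothing)$ | $k(b-a)+m(k-b)$ |
| $\Gamma_1(A,B,C)$ | $\Gamma(A,B,C;\ \varnothing,\varnothing,A\cup B)$ | $kc-ab$ |
| $\Gamma_2(A,B,C,D)$ | $\Gamma(A,B,D;\ B,A,C)$ | $ab-kc+d(k+c-a-b)$ |

Write $A\approx B$ for the conjunction of $A\preceq B$ and $B\preceq A$. For $A,B,C\subseteq X_1$ with $A\cap B=\varnothing$, write $C\approx A*B$ for the conjunction of $\Gamma_1(A,B,C\cup T)$ and $\Gamma_2(A,B,C,T)$. Lemma 9(1) gives
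$$A\preceq B\ \Rightarrow\ a\le b+O(\ln k),\qquad C\approx A*B\ \Rightarrow\ c=ab/k+O(\ln k).$$

Introduce sets $R,S_1,\dots,S_{12}$, and require
$$S_1\approx R,\qquad S_{j+1}\approx R*S_j\quad(1\le j\le11),\qquad S_{12}\approx\varnothing.$$
With $\rho=|R|/k\le1$, we obtain
$$|S_j|=k\rho^j+O(\ln k),\qquad k\rho^{12}=O(\ln k),\qquad |S_j|\le r^{12-j+o(1)}.\tag{7}$$

Put $W=S_5$ and $H=S_7$, and define the *value* of a set by
$$\operatorname{val}(A)=|A||H|/k.$$
Changing $|A|$ by $O(\ln k)$ changes its value by at most $r^{-7+o(1)}$.

### 4.2. Integers

Let $\mathrm{Rep}(A,C)$ assert that either $A=C=\varnothing$, or there are sets $A^-,A^+$ with
$$A\preceq S_4,\quad C\preceq S_4,\quad A^\pm\approx A,\quad \Gamma_1(A^-,H,C),\quad \Gamma_2(A^+,H,C,\varnothing).$$
By (7), the parameters of the last two tests have size at most $r^{8+o(1)}\le k^{0.7}$. Lemma 9(2) therefore gives $\operatorname{val}(A^-)-r^{-3}\le|C|\le\operatorname{val}(A^+)+r^{-3}$. Hence
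$$\mathrm{Rep}(A,C)\ \Rightarrow\ \operatorname{val}(A)=|C|+O(r^{-3}).\tag{8}$$

Introduce a nonempty set $I$, and require $\mathrm{Rep}(W,I)$. Then $|W||H|\ge(1-o(1))k$. Together with (7), this gives
$$|W|=r^{7+o(1)},\qquad|H|=r^{5+o(1)},\qquad\rho=r^{-1+o(1)}.\tag{9}$$

### 4.3. Exponentiation and the unit

In setting (II), for $C,B\subseteq X_1$, let $\mathrm{Exp}(C,B)$ assert that there are sets $D,Y,Y',Y_1,Y_2$ with
$$Y\approx L(D),\qquad Y'\approx L(D\cup C),\qquad W\preceq Y',$$
$$Y_1\approx Y*W,\qquad Y_2\approx Y'*B,\qquad Y_1\preceq Y_2\cup S_{11},\qquad Y_2\preceq Y_1\cup S_{11}.$$

The first line and (9) give $|L(D)|\ge|L(D\cup C)|\ge\sqrt k$. So (6) yields $|Y|/|Y'|=2^{|C|}(1+O(k^{-1/5}))$.

The second line gives $\big||Y||W|-|Y'||B|\big|\le r^{13+o(1)}$. Dividing by $|Y'||W|\ge r^{14-o(1)}$, we obtain
$$\mathrm{Exp}(C,B)\ \Rightarrow\ \frac{|B|}{|W|}=2^{|C|}\big(1+O(r^{-2.4})\big)+o(1).\tag{10}$$

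We now force $|I|=1$. In setting (I), use the extra condition $|I|\le1$. In setting (II), introduce $W'\approx W$ and require $\mathrm{Exp}(I,W\cup W')$. By (10), $2^{|I|}=2+o(1)$, so $|I|=1$.

In both settings (8) now gives $\operatorname{val}(W)=1+O(r^{-3})$. By (7) and (9), $|S_j|=k\rho^j(1+O(r^{-4}))$ for $j\le7$. Consequently
$$k\rho^{12}=1+O(r^{-3}),\qquad \operatorname{val}(S_4)=r+O(r^{-2}).\tag{11}$$

### 4.4. The equations, and proof of (a)

For each unknown $x_a$, introduce sets $A_a,C_a$ and require $\mathrm{Rep}(A_a,C_a)$. Also require $A_0\approx S_4$ and $\mathrm{Rep}(A_1,T)$. Finally, add one condition for each equation of $E$:

| Equation | Condition |
|---|---|
| $x_a=1$ | $A_a\approx W$ |
| $x_a+x_b=x_c$ | $A_a\cup A_b\approx A_c$ |
| $x_ax_b=x_c$ | $Y\approx A_a*A_b$ and $Y\approx A_c*W$, for a new set $Y$ |
| $2^{x_a}=x_c$ | $\mathrm{Exp}(C_a,A_c)$ |

This completes the definition of $\mathcal S(E)$.

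Given a solution of $\mathcal S(E)$, put $x_a=|C_a|$. By (8) and (11),
$$\operatorname{val}(A_a)=x_a+O(r^{-3}),\qquad x_a\le r+o(1),\qquad x_0=r+o(1),\qquad x_1=m.$$

Every equation of $E$ holds up to $o(1)$. This is immediate for the first two types. For a product, the condition gives
$$\operatorname{val}(A_a)\operatorname{val}(A_b)-\operatorname{val}(A_c)\operatorname{val}(W)=O(|H|^2\ln k/k)=o(1),$$
and replacing the values by the corresponding integers adds an error $O(r^{-2})$. For an exponential equation, (10) gives $x_c+o(1)=2^{x_a}(1+O(r^{-2.4}))$. As $x_c=O(r)$, this implies $2^{x_a}=x_c+o(1)$.

Both sides of each equation are integers, so all equations hold exactly for large $n$. Thus, outside an event of probability $o(1)$, solvability of $\mathcal S(E)$ implies that there is a regular base with $|T|\in M(n)$. Lemma 6 and Markov's inequality prove (a).

### 4.5. Proof of (b)

Now $r=x_0$ is an integer, $k=r^{12}$, $n=n_k$ and $m=x_1\ge2$. Condition on an event $\mathcal B$ with $|T|=m$, and expose the arcs inside $X_1$. W.h.p. they have the property in Lemma 8(4). We show that w.h.p. the base extends to a solution of $\mathcal S(E)$.

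All the sets chosen below have size $O(r^{11})$, so they fit disjointly in $X_1$. For such sets, the table in Section 4.1 gives $\Phi\ge k/2$ in the following cases:

- in the test $A\preceq B$, when $a\le b+1$;
- in both tests of $C\approx A*B$, when $|c-ab/k|\le1$.

Since $s^2/k=O(k^{5/6})$, Lemma 10 shows that these tests hold w.h.p. Choose
$$|R|=r^{11},\quad |S_j|=r^{12-j},\quad |I|=1,\quad |W'|=r^7,\quad |C_a|=x_a,\quad |A_a|=x_ar^7.$$
For a product equation take $|Y|=x_cr^2$. It remains to treat $\mathrm{Rep}$ and $\mathrm{Exp}$.

In every use of $\mathrm{Rep}(A,C)$ we have $|A|=|C|r^7$ and $|C|\le r$, because the solution is bounded. If $C=\varnothing$, the first alternative holds. Otherwise take $|A^\pm|=|A|\pm1$. The comparisons are covered by the cases above. Each of the last two tests has $\Phi=r^5$ and $s^2/k=O(r^4)$, so Lemma 10 applies.

In every use of $\mathrm{Exp}(C,B)$ we have $|B|=2^{|C|}r^7$ and $2^{|C|}\le r$. Choose $D$ with $k2^{-|D|-|C|}\in[2r^7,4r^7]$. Take $|Y|=|L(D)|$ and $|Y'|=|L(D\cup C)|$. By (6), $|Y'|\ge|W|$, $|Y|=O(r^8)$, and
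$$\frac{|Y||W|}k-\frac{|Y'||B|}k=O(r^3\cdot r^{-2.4})=o(r).$$
Let $|Y_1|$ and $|Y_2|$ be the integer parts of these two fractions. Since $|S_{11}|=r$, all the tests in $\mathrm{Exp}$ are covered by the cases above.

There are finitely many tests, so w.h.p. they all hold.

Let $N$ count the bases with classes of size $k$ and $|T|=m$. Let $N'\le N$ count those that extend to a solution. By symmetry and Lemma 7, $\mathsf EN'=(1-o(1))\mathsf EN=(1+o(1))\mu$. Applying Lemma 7 again,
$$\mathsf P(N'>0)\ge\frac{(\mathsf EN')^2}{\mathsf EN^2}\ge(1-o(1))\frac{\mu}{\mu+6}.$$
This proves Theorem 4. ∎

## 5. Proofs of the main theorems

### Proof of Theorem 1

Write $f=0$ as a program $E$ with no exponential equations, leaving $x_0$ and $x_1$ unconstrained. Let $\varphi_f$ express the solvability of $\mathcal S(E)$ in setting (I).

If $f$ has no zero, then $M(n)$ is always empty, so the probability tends to 0.

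If $f$ has a zero, then $E$ has a bounded solution with $x_1=2$ for every large $x_0$. Since $\mu(k,2)=\Theta(\sqrt k)$, Theorem 4(b) gives upper limit 1. Along the non-critical $n$, Theorem 4(a) gives limit 0. ∎

### Proof of Theorems 2 and 3

The probabilities in question are computable rational numbers. Convergence to a given rational and the Cauchy criterion both have the form $\forall\exists\forall$. Property 2 of Theorem 2 says that $P_n$ converges and $P_n(1-P_n)\to0$. So all four sets are $\Pi^0_3$.

For hardness, let $J\subseteq\mathbb N$ be a $\Pi^0_3$ set. Finiteness of recursively enumerable sets is $\Sigma^0_2$-complete. Hence there is a recursively enumerable relation $\mathcal R$ such that
$$u\in J\iff\text{for every }i,\text{ the set }\{j:\mathcal R(u,i,j)\}\text{ is finite}.$$

Work in setting (II), in either model. We will compute a program $E_u$ such that
$$\mathsf P(\mathcal S(E_u)\text{ is solvable})\to0\iff u\in J.\tag{12}$$
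By Theorem 4(a), the lower limit of this probability is always 0. So (12) for graphs gives all three parts of Theorem 2. For frames, (12) and (1) give Theorem 3.

The program will make each pair $(i,j)$ with $\mathcal R(u,i,j)$ produce a probability of order $e^{-i}$ at its own scale.

**A formula for $\mu$.** Write $\asymp$ for equality up to constant factors. Put $\ell(m)=2m+1$ for graphs and $\ell(m)=4m+6$ for frames. In both cases $\ell(m)(m-\frac32)/4=d(m)+O(1)$. For $m\ge2$, Stirling's formula gives
$$\mu(k,m)\asymp m^{-2}\eta^{(m-3/2)/4},\qquad\text{where }\eta=(3ek/m)^4\,2^{-\ell(m)}.\tag{13}$$

**General powers.** We use the following known identity. If $2^c>a^b+a$, then
$$a^b=2^{cb}\bmod(2^c-a),\tag{14}$$
because $2^c\equiv a$ modulo $2^c-a$. The choice $c=ab+a+1$ always works. Thus programs can express $a^b$ with uniquely determined auxiliary unknowns.

**The program.** Fix $u$. By the single-fold theorem and (14), we can compute a system of program equations, not involving $x_0$ or $x_1$, whose solutions correspond bijectively to the pairs $(i,j)$ with $\mathcal R(u,i,j)$. Let $s$ be 1 plus the sum of all its unknowns, including $i$ and $j$. For fixed $i$, the number $s$ takes infinitely many values exactly when $\{j:\mathcal R(u,i,j)\}$ is infinite.

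The program $E_u$ consists of this system and the following conditions:
$$x_1=m=\Big\lfloor\frac{(s+1)^{2s^2}}{s^{2s^2}}\Big\rfloor,\qquad t=2^s,\qquad \alpha=(6t^3+6t^2+3t+1)^t,\qquad\beta=(6t^3)^t,$$
$$\ell(m)=48g+h,\qquad 200s\le h<200s+48,\qquad x_0=2^gy,$$
$$(3\alpha)^4y^{48}\le\beta^4m^3\,2^h\,(m+16s-4i).\tag{15}$$
For $\alpha$ and $\beta$ we use (14) with $c=(3s+5)t$. This is allowed because both bases are at most $2^{3s+4}$. For the two powers defining $m$ we use $c=ab+a+1$.

We have $m\asymp e^{2s}$ and $i\le s$. Taylor's formula and the inequality $8>e^2$ give
$$\alpha/\beta=e\,(1+O(t^{-3}))=e\,(1+O(1/m)).$$

At $k=x_0^{12}$, the quantity in (13) is $\eta=(3e)^4y^{48}/(m^42^h)$. So (15) says precisely that
$$\eta\le\eta_0:=\Big(\frac{e\beta}{\alpha}\Big)^4\Big(1+\frac{16s-4i}m\Big).$$
Since $\ln\eta_0=(16s-4i+O(1))/m$ and $m^2\asymp e^{4s}$,
$$m^{-2}\eta_0^{(m-3/2)/4}\asymp e^{-i}.\tag{16}$$
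The constants here do not depend on $i$ or $s$.

**Suppose that $u\in J$.** Consider a solution of $E_u$ witnessing $m\in M(n)$. Then $k=x_0^{12}(1+O(1/x_0))$ and $m\le K\ln k$. By (13) and (16),
$$\mu(k,m)=(1+o(1))\,\mu(x_0^{12},m)=O(e^{-i}).$$

The bound $\eta\le\eta_0=O(1)$ also gives $\ln k=O(m)$. Therefore $m\asymp\ln k$ and $s=\frac12\ln\ln k+O(1)$. As $s$ determines $m$, we get $|M(n)|=O(1)$.

Fix $i_0$. Since $u\in J$, only finitely many values of $s$ occur with $i\le i_0$. So for large $n$, every such witnessing solution has $i>i_0$. By Theorem 4(a), the upper limit of the probability is $O(e^{-i_0})$. Since $i_0$ is arbitrary, the probability tends to 0.

**Suppose that $u\notin J$.** Fix an $i$ for which $s$ takes arbitrarily large values. For each large such $s$, the conditions determine $m,t,\alpha,\beta,g,h$. Let $y$ be the largest integer satisfying (15).

Then $y\asymp(m^42^h)^{1/48}$, so $y=2^{O(s)}$ and $y\ge2^{4s}\ge m$ for large $s$. Maximality of $y$ gives $\eta=\eta_0(1+O(1/m))$. By (13) and (16),
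$$\mu(x_0^{12},m)\asymp e^{-i}.$$

It remains to check that these solutions are bounded. Since $g=\Theta(m)$, we have $x_0=2^{\Theta(m)}$, and in particular $x_1=O(\ln x_0)$. Also $2^g\le x_0$.

The auxiliary unknowns in (14) are $2^{O(s^5)}$ for the powers defining $m$, and $2^{O(s4^s)}$ for $\alpha$ and $\beta$. Both bounds are $2^{o(m)}$, because $4<e^2$. Apart from $x_0$, $2^g$ and their copies, every other unknown is bounded by a fixed polynomial in $\alpha$ and $2^s$, and so is also $2^{o(m)}$. The solutions are therefore bounded for large $s$.

By Theorem 4(b), the probability has a positive upper limit. This proves (12), and with it Theorems 2 and 3. ∎

## 6. Scope

The number of set variables in our sentences grows with the input. This is unavoidable, since there are only finitely many inequivalent sentences of depth two with a given number of set variables.

All our existential sentences are w.h.p. false at non-critical orders. We therefore determine the complexity of convergence, of almost sure falsity and of almost sure modal validity, but not that of $\{\varphi\in\mathcal E^2:P_n(\varphi)\to1\}$. We leave that question open.
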